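\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Decomposition Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mero}{\dashrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A SHORT CONSTRUCTION OF CAMPANA'S CORE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana's decomposition theorem gives every compact K\"ahler manifold a unique
fibration, its core, with special general fibres and with orbifold base a point
or of general type. We give a short proof, valid for every compact complex
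manifold. It includes the almost holomorphy of the core, the maximality of its
fibres, and its functoriality.

The only positivity theorem used is Kawamata--Viehweg vanishing. Orbifold weak
positivity is replaced by a local estimate: when a logarithmic pluricanonical
form on a $k$-th fibre power is restricted to the diagonal, its poles are
bounded independently of $k$.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

A Lie algebra is semi-simple modulo a solvable ideal of largest dimension,
because solvability is preserved by extensions. The core of a complex manifold,
which Campana [C01] compares to this quotient, exists for the same kind of
reason: fibrations of general type are stable under extension. This stability
is the hard point of the theory. Our purpose is to prove it directly, and to
deduce from it the following theorem. The terms are recalled in \S 1.

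\begin{maintheorem}
Let $X$ be an irreducible reduced compact complex space. There is a fibration
$c_X:X\mero C(X)$, with $C(X)$ projective, such that:
\begin{enumerate}
\item $c_X$ is special, and is either constant or of general type.
\item $c_X$ dominates every fibration of general type on $X$, and is dominated
by every special fibration on $X$. Thus {\rm (1)} determines it up to
bimeromorphic equivalence.
\end{enumerate}
If $X$ is smooth, then moreover:
\begin{enumerate}
\item[(3)] $c_X$ is almost holomorphic.
\item[(4)] A general fibre $F$ of $c_X$ contains every special subvariety which
meets it. More generally, if $V$ is a compact manifold and the image of
$\nu:V\mero X$ meets $F$, then $c_X\circ\nu$ factors through $c_V$.
\end{enumerate}
\end{maintheorem}

For $X$ in Fujiki's class $\mathcal C$, this is the main result of [C01].
Lu [Lu02] obtained the core of an arbitrary compact manifold from its maximal
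Bogomolov sheaf. Both proofs, and the version for pairs in [C07], rest on an
orbifold extension of Viehweg's weak positivity theorem [Vi83]. In [C01] this
requires Hodge-theoretic semi-positivity, twisted weak positivity, base change
by Kawamata coverings, and a study of the orbifold base of a composed fibration.

Weak positivity has since been revisited by Fujino [F17], and derived from
effective generation theorems by Popa--Schnell [PS14] and Dutta--Murayama
[DM17]. Wang [W19] proves the required additivity with Bergman kernel metrics
and $L^2$ extension. The proof of the full orbifold Iitaka conjecture announced
in [OAI26] takes weak positivity as one of its inputs.

None of these results is assumed here, and we use no cycle space of $X$. Like
Lu, and like Campana in his second construction, we take for $c_X$ a fibration
of general type of largest dimension. The sections are as follows.\\

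In \S 1, we translate ``general type'' into the existence of enough holomorphic
tensors on $X$. This translation is due to Campana and Lu, after Bogomolov
[Bo78]; see also [BJR26]. We include its proof.\\

In \S 2, we prove the statements behind (2), (3) and (4). They are essentially
Campana's. We obtain all of them by pulling back and contracting tensors.\\

In \S 3, we prove the stability under extension. Two ideas are borrowed. Fibre
powers come from [Vi83]; their diagonals are used for Bergman kernels in
[DWZZ18]. The extension Lemma \ref{ext} and its proof are those of [PS14], in a
case where Kawamata--Viehweg vanishing suffices. The main simplification is in
\S\ref{poles}. Outside codimension two in $X$, the fibres of a holomorphic map
form a regular foliation, even where they are multiple or where a divisor is
contracted. The diagonal therefore lies in a smooth local substitute for the
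fibre power, on which poles can be read off at once. The multiple fibres enter
by themselves, and no covering, duality theory or study of singularities of
fibre products is needed. We prove only the case of orbifold additivity that the
core requires. Other applications of additivity in [C01], such as the
specialness of manifolds with $\kappa=0$, are not reproved.\\

In \S 4, we assemble tensors given on the fibres of a fibration into a map on
its total space, and conclude.

\section{\bf Orbifold Base and Differential Forms}

\subsection{\bf Fibrations}

A {\bf variety} is an irreducible reduced compact complex space, and a
{\bf manifold} is a smooth variety. A {\bf generic} (resp.\ {\bf general}) point
is one outside a suitable proper analytic subset (resp.\ a countable union of
such subsets). Line bundles are written additively. We write $L\succeq L'$ if
some positive multiple of $L-L'$ has a nonzero section. A {\bf boundary} is a
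$\Q$-divisor with coefficients in $[0,1)$ and simple normal crossing (snc)
support.

A {\bf fibration} $f:X\mero Y$ is a meromorphic map which is bimeromorphically
equivalent to a surjective holomorphic map $f':X'\to Y'$ of manifolds with
connected fibres. Such an $f'$ is a {\bf model} of $f$. We say that $f$
{\bf dominates} the maps which factor meromorphically through it. It is
{\bf almost holomorphic} if its generic fibre avoids its indeterminacy locus.

For a prime divisor $D\subset Y'$, let $m_D$ be the least multiplicity in
$f'^*D$ of a component mapped onto $D$. Following [C01], put
$$\Delta(f')=\sum_D(1-1/m_D)\,D,\qquad
\kappa(Y,f)=\min_{f'}\ \kappa\bigl(Y',K_{Y'}+\Delta(f')\bigr).$$
Then $f$ is of {\bf general type} if $\kappa(Y,f)=\dim Y>0$. A variety is
{\bf special} if it has no fibration of general type, and a fibration is
{\bf special} if the general fibre of a model is special. In [C01] special
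varieties are also required to lie in $\mathcal C$. For $X\in\mathcal C$ this
changes nothing, as the subvarieties of $X$ lie in $\mathcal C$.

\subsection{\bf Results Used Without Proof}

We use standard complex geometry: Hironaka's resolution, chosen to preserve the
smooth (or snc) locus; Grauert's coherence and generic base change theorems;
Chow's theorem and GAGA; Hilbert schemes of projective varieties; and Kodaira's
lemma on big divisors. We also use the following two theorems.

\smallskip
{\bf Flattening} [H75]. If $X\to Y$ is a surjective holomorphic map of
varieties, there is a modification $Y'\to Y$ such that the main component of
$X\times_YY'$ is flat, hence equidimensional, over $Y'$.

\smallskip
{\bf Kawamata--Viehweg vanishing} [La04, \S 9.1]. Let $G$ be an integral divisor
on a projective manifold $Y$. If $G\sim_\Q K_Y+\Gamma+P$, with $\Gamma$ a
boundary and $P$ a nef and big $\Q$-divisor, then $H^j(Y,G)=0$ for $j>0$.

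\subsection{\bf The Line Bundle of a Map}

Let $f$ be a meromorphic map of generic rank $p$ on a manifold $X$. The
pull-backs of $p$-forms by $f$ determine a saturated rank one subsheaf
$L_f\subset\Omega^p_X$. It is a line bundle, and a subbundle outside codimension
two. It depends only on the generic kernel of $df$, so Stein factorisation does
not change it. The sections of $mL_f$ are the holomorphic sections of
$(\Omega^p_X)^{\otimes m}$ which lie generically in $mL_f$. By Hartogs' theorem,
holomorphic covariant tensors pull back under meromorphic maps of manifolds.
Hence $H^0(X,mL_f)$ is a bimeromorphic invariant of $f$.

Let now $f:X\mero Y$ be a fibration between manifolds. Resolve it to
$f':X'\to Y$, and put $\Delta=\Delta(f')$. We call $f$ {\bf neat} if it sends no
prime divisor of $X$ into codimension at least two. Divisors are pulled back by
$f$ on the open set where $f$ is holomorphic, and then extended by closure.

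\begin{lemma}\label{dict}
Let $\sigma$ denote a nonzero meromorphic $m$-canonical form on $Y$.
\begin{enumerate}
\item Every nonzero section of $mL_f$ is some $f^*\sigma$ with
$\dv\sigma+m\Delta\geq0$.
\item If $f$ is neat, the divisor of any $f^*\sigma$, as a meromorphic section
of $mL_f$, is at least $f^*(\dv\sigma+m\Delta)$.
\item After a modification of $Y$, with $X$ unchanged, $f$ is neat and $\Delta$
is a boundary. If $Y$ is Moishezon, the new $Y$ can be taken projective.
\item $\kappa(Y,f)=\kappa(X,L_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset X'$ be a prime divisor mapped onto a prime divisor $D$, with
multiplicity $e$ in $f'^*D$. Take a generic point of $E$, and any coordinates
$y$ at its image with $D=\{y_1=0\}$. In suitable coordinates on $X'$,
\begin{equation}\label{normal}
f'(x)=(x_1^e,x_2,\dots,x_p).
\end{equation}
There $L_{f'}$ is generated by $dx_1\wedge\dots\wedge dx_p$, and so
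\begin{equation}\label{order}
\ord_E f'^*\sigma=e\,\bigl(\ord_D\sigma+m(1-1/e)\bigr).
\end{equation}

(1) Over the locus $Y^0$ of smooth fibres, $L_{f'}=f'^*K_Y$. The fibres are
compact and connected, so our section comes from a holomorphic form $\sigma$ on
$Y^0$. By (\ref{normal}) and (\ref{order}) with $e=m_D$, it extends as a section
of $mK_Y+\lfloor m\Delta\rfloor$ at the generic point of each $D$. It then
extends everywhere, by Hartogs' theorem.

(2) Along a prime divisor of $X$ which dominates $Y$, both orders are zero.
Along any other one, apply (\ref{order}) and $e\geq m_D$.

(3) Flatten $f'$. A prime divisor of $X$ gives a divisor on the equidimensional
model, whose image has codimension at most one. This remains true after further
modifications of the base. Choose one which is smooth (and projective, if $Y$ is
Moishezon), and which contains an open subset of $Y^0$ as the complement of an
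snc divisor. We can leave $X'$ unchanged over this open set, so that $\Delta$ is
supported in the snc divisor.

(4) By (1), $\kappa(L_f)\leq\kappa(K_Y+\Delta)$ on every model. By (2), equality
holds on the model given by (3).
\end{proof}

\subsection{\bf Big Maps}

\begin{definition}
A meromorphic map $f$ of rank $p\geq0$ on a manifold is {\bf big} if
$\kappa(L_f)=p$.
\end{definition}

By Lemma \ref{dict}, one always has $\kappa(L_f)\leq p$, and $f$ is big exactly
when its Stein factorisation is constant or of general type. Thus $X$ is special
if and only if all its big maps are constant. The base of a big fibration
carries a big divisor, so it has a projective model.

\begin{corollary}\label{kod}
Let $f:X\mero Y$ be a fibration between manifolds, with $Y$ projective. If $f$
is neat, then $L_f\succeq f^*(K_Y+\Delta)$. If $f$ is big and $A$ is a divisor
on $Y$, then $kL_f\succeq f^*A$ for all large $k$.
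\end{corollary}

\begin{proof}
The first claim is \ref{dict}(2). For the second, modify $Y$ so that $f$ is
neat, and pull $A$ back. Then $k(K_Y+\Delta)-A$ is big for large $k$.
\end{proof}

\begin{definition}\label{system}
A {\bf Bogomolov system} of type $(p,m)$ on $X$ is a tuple $(s_0,\dots,s_p)$ of
holomorphic sections of $(\Omega^p_X)^{\otimes m}$ such that:
\begin{enumerate}
\item[(a)] $s_0\neq0$, and $s_i=u_is_0$ for meromorphic functions $u_i$;
\item[(b)] $du:=du_1\wedge\dots\wedge du_p\neq0$, and $s_0$ is a meromorphic
multiple of $du^{\otimes m}$.
\end{enumerate}
\end{definition}

Such a system defines a big map $u:X\mero\mathbb P^p$, since the $s_i$ are
sections of $mL_u$. Conversely, let $f$ be big. Some $mL_f$ has sections
$s_0,\dots,s_p$ whose ratios have independent differentials. By \ref{dict}(1)
these ratios come from the base of the Stein factorisation of $f$. So the $s_i$
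form a Bogomolov system, and $L_u=L_f$.

\section{\bf Special Varieties and Big Maps}

\subsection{\bf Restriction of Big Maps}

\begin{proposition}\label{restr}
Let $f:X\to Y$ be a big surjective holomorphic map from a manifold to a variety.
\begin{enumerate}
\item If $V$ is a manifold and $\nu:V\mero X$ is such that $f\nu$ is dominant,
then $f\nu$ is big.
\item If $g:X\to T$ is a holomorphic fibration, the restriction of $f$ to the
generic fibre $X_t$ of $g$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s_0,\dots,s_p\in H^0(X,mL_f)$ be a Bogomolov system, with map $u$.

(1) (Compare [BJR26].) By Stein factorisation we may assume that $f$ has
connected fibres. Write $s_i=f^*\sigma_i$. The $\sigma_i$ are holomorphic and
nowhere zero on a dense Zariski open subset of $Y$, which $f\nu(V)$ meets. So
the holomorphic tensors $\nu^*s_i=(f\nu)^*\sigma_i$ are nonzero sections of
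$mL_{f\nu}$, and their ratios have rank $p$.

(2) Let $U\subset X$ be a dense Zariski open set on which $f$, $g$ and $u$ are
submersions at smooth points of their targets, $\ker du=\ker df$, and $df$ has
constant rank $w$ on $\ker dg$. A local section of $L_f$ vanishes as soon as
$w+1$ of its arguments lie in $\ker dg$. This is clear on $U$, and holds by
continuity wherever $g$ is smooth.

Let $X_t$ be a smooth fibre meeting $U$ at a point $x$. Choose $p-w$ vectors of
$T_xX$ which are independent modulo $T_xX_t+\ker df$, and let $\xi_j\in T_tT$ be
their images. Contract with local lifts of the $\xi_j$ along $X_t$, and restrict
to $X_t$. By the vanishing just noted, the result does not depend on the lifts.
We get a morphism $L_f|_{X_t}\to\Omega^w_{X_t}$ which is nonzero at $x$. Its
image is annihilated by $\ker df\cap TX_t$ on $U$, so it lies in
$L_{f|X_t}$. The $s_i$ thus give sections of $mL_{f|X_t}$ with ratios
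$u_i|_{X_t}$, and these have rank $w$.
\end{proof}

\begin{corollary}\label{domin}
A special fibration $g$ on a manifold $X$ dominates every big map $f$ on $X$.
\end{corollary}

\begin{proof}
Make both maps holomorphic. On the general fibre of $g$, the map $f$ is big,
hence constant. So the image of $(g,f)$ is bimeromorphic to the base of $g$.
\end{proof}

\subsection{\bf Subvarieties Meeting a General Fibre}

\begin{proposition}\label{general}
Let $f:X\to Y$ be a big holomorphic fibration between manifolds, with $Y$
projective. There is a countable union $N$ of proper subvarieties of $Y$ with
the following property: if $V$ is a manifold and $\nu:V\mero X$ satisfies
$f\nu(V)\not\subset N$, then $f\nu$ is big.
\end{proposition}

\begin{proof}
Let $Y^0$ be the locus of smooth fibres. Call a subvariety $W\subset Y$
{\it bad} if it meets $Y^0$ and $W=f\nu(V)$ for some $\nu$ with $f\nu$ not big.
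The Zariski closure of the set of bad $W$ in the Hilbert scheme of $Y$ has
countably many irreducible components. Let $T$ be one of them, and $(W_t)$ its
family. It suffices to show that the $W_t$ do not cover $Y$. We can then take
for $N$ the union of $Y\setminus Y^0$ and of the loci swept out by these
families.

Suppose that they cover $Y$. For generic $t$, $W_t$ is integral and meets $Y^0$,
so the closure $X_t$ of $f^{-1}(W_t\cap Y^0)$ is irreducible. These $X_t$ are
the generic fibres over $T$ of a subvariety of $X\times T$. Let $\mathcal X$ be
a resolution of this subvariety. The map $\mathcal X\to Y$ is big by
\ref{restr}(1). By \ref{restr}(2), for generic $t$ the map
$\widetilde X_t\to W_t$ is big on any resolution $\widetilde X_t$ of $X_t$.

Bad points are Zariski dense in $T$, so we can choose such a $t$ with
$W_t=f\nu(V)$ and $f\nu$ not big. Now $X_t$ is smooth over the smooth points of
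$W_t\cap Y^0$, and $V$ dominates $W_t$. Hence $\nu$ lifts meromorphically to
$\widetilde X_t$. By \ref{restr}(1), $f\nu$ is big, a contradiction.
\end{proof}

\subsection{\bf Almost Holomorphy}

\begin{proposition}\label{almost}
A big fibration $f:X\mero Y$ on a manifold is almost holomorphic.
\end{proposition}

\begin{proof}
We may take $Y$ smooth and projective, and $f$ neat. As $K_Y+\Delta$ is big,
some $mL_f$ has sections $s_i=f^*\sigma_i$ such that the $\sigma_i/\sigma_0$
embed a dense Zariski open set $Y^0$ in an affine space. Let $\mu:X'\to X$
resolve $f$ to $f'$. Shrink $Y^0$ so that $f'$ is smooth over it, and $\sigma_0$
has neither zeros nor poles on it.

If $f'(x')\in Y^0$, the tensor $\mu^*s_0=f'^*\sigma_0$ is nonzero at $x'$. Hence
$s_0$ is nonzero at $\mu(x')$, and generates $mL_f$ there. So the $s_i/s_0$ are
holomorphic at $\mu(x')$, with value in the image of $Y^0$. Thus $f$ is
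holomorphic at $\mu(x')$.
\end{proof}

\section{\bf Orbifold Additivity for Big Maps}

\subsection{\bf Statements}

\begin{theorem}\label{add}
Let $h:X\to Z$ be a big holomorphic fibration between manifolds, with $Z$
projective. Let $u$ be a meromorphic map from $X$ to a projective variety, whose
restriction to the generic fibre of $h$ is big. Then $(h,u)$ is big.
\end{theorem}

\begin{corollary}\label{join}
If $u_1,\dots,u_d$ are big maps from a manifold to projective varieties, then
$(u_1,\dots,u_d)$ is big.
\end{corollary}

\begin{proof}
We may assume that $d=2$. Replace $u_1$ by a model $h$ of its Stein
factorisation, with projective base, on whose source $u_2$ is holomorphic. Apply
\ref{restr}(2) and \ref{add}.
\end{proof}

The proof of Theorem \ref{add} uses the following lemma, proved in
\S\ref{extproof}. Its point is that the twist does not depend on the dimension
of the fibres.

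\begin{lemma}\label{ext}
Let $g:Y\to Z$ be a holomorphic fibration of projective manifolds, with
$q=\dim Z>0$. Let $H$ be very ample on $Z$, and $\Delta$ a boundary on $Y$. Let
$m\geq2$ be such that $G=m(K_Y+\Delta)$ is integral, and that the sections of
$G|_{Y_z}$ define a generically finite map for generic $z$. Then, for generic
$z$, every section of $G|_{Y_z}$ extends to a section of $G+m(q+1)g^*H$ on $Y$.
\end{lemma}

\subsection{\bf Reduction to a Non-vanishing Statement}\label{reduction}

We begin the proof of Theorem \ref{add}. Let $f:X\mero Y$ be the Stein
factorisation of $(h,u)$. By \ref{dict}(3) we may assume that $Y$ is a
projective manifold, $f$ is neat, $\Delta=\Delta(f')$ is a boundary, and $h=gf$
for a holomorphic fibration $g:Y\to Z$. Put $q=\dim Z$ and $q+r=\dim Y$. The
theorem is trivial if $q=0$ or $r=0$, so let both be positive. Fix a very ample
effective divisor $H$ on $Z$.

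For generic $z$, the fibration $f'_z:X'_z\to Y_z$ is big by hypothesis, so
$K_{Y_z}+\Delta(f'_z)$ is big. Moreover $\Delta(f'_z)\leq\Delta|_{Y_z}$. Indeed,
$f'$ is smooth over the complement of finitely many prime divisors $D$. For
generic $z$, each component of $D\cap Y_z$ contains a point at which $D\to Z$ is
smooth, and above which (\ref{normal}) holds somewhere with $e=m_D$. Take $g$
itself for the last $q$ coordinates on $Y$. Then (\ref{normal}) restricts to the
same normal form for $f'_z$, with the same $e$. This gives the inequality.

So $K_Y+\Delta$ is big on the generic fibre of $g$. By generic base change and
Serre's theorem, we can fix an $m$ satisfying the hypothesis of Lemma \ref{ext},
and an integer $a>0$ such that $K_Y+\Delta+ag^*H$ is big.

\begin{proposition}\label{key}
There is a divisor $A$ on $Z$ such that, for every $k\geq1$,
$$H^0\Bigl(X,\ m\bigl(L_h+k(L_f-L_h)+h^*A\bigr)\Bigr)\neq0 .$$
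\end{proposition}

This is an effective form of the pseudo-effectivity of $L_f-L_h$. Compare
[CP13], where statements of this kind are deduced from weak positivity.

\begin{proof}[Proof that \ref{key} implies \ref{add}]
Since $h$ is big, Corollary \ref{kod} gives $(k-1)L_h\succeq h^*(A+H)$ for large
$k$. By \ref{key},
$$kL_f\ \succeq\ (k-1)L_h-h^*A\ \succeq\ h^*H .$$
Also $L_f\succeq f^*(K_Y+\Delta)$, by \ref{kod}. Therefore
$(1+ak)L_f\succeq f^*(K_Y+\Delta+ag^*H)$, and $\kappa(L_f)\geq\dim Y$.
\end{proof}

The next two subsections prove Proposition \ref{key}.

\subsection{\bf Forms on Fibre Powers}

Choose a dense Zariski open set $Z^0\subset Z$, whose complement is a reduced
divisor $B$ containing the support of $H$, such that over $Z^0$:
\begin{enumerate}
\item[(a)] $h$, $g$, and the restrictions of $g$ to all intersections of
components of $\Delta$ are smooth;
\item[(b)] $K_Z$ has an algebraic generator $\theta$;
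\item[(c)] $g_*\cO(m(K_{Y/Z}+\Delta))$ is free, with an algebraic basis
$v_1,\dots,v_n$.
\end{enumerate}
Put $A=B+(q+1)H$. None of these choices involves $k$.

Let $Y_k^0$ be the $k$-th fibre power of $g^{-1}(Z^0)$ over $Z^0$. By (a) it is
smooth, and $\sum_l\mathrm{pr}_l^*\Delta$ is a boundary on it. Resolve its
closure in $Y^k$ without changing $Y^0_k$. We get a projective manifold $Y_k$
and a fibration $g_k:Y_k\to Z$, and we can arrange that the closure $\Delta_k$
of this boundary is a boundary. By the K\"unneth formula,
$g_{k*}\cO(m(K_{Y_k}+\Delta_k))$ is free over $Z^0$, with basis
$$\theta^m v_I=g_k^*\theta^{m}\cdot\mathrm{pr}_1^*v_{i_1}\cdots
\mathrm{pr}_k^*v_{i_k},\qquad I=(i_1,\dots,i_k).$$
These sections define a generically finite map on the generic fibre $(Y_z)^k$.
So Lemma \ref{ext} applies to $g_k$. For a generic $z$, it extends
$\theta^mv_{(1,\dots,1)}$ from $(Y_z)^k$ to a section
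$$S\in H^0\bigl(Y_k,\ m(K_{Y_k}+\Delta_k+(q+1)g_k^*H)\bigr).$$
We view $S$ as a meromorphic $m$-canonical form, and write
$S=\sum_I a_I\,\theta^mv_I$, with $a_I$ regular on $Z^0$.

We now restrict $S$ to the diagonal and pull it back to $X$. Let
$w_i=f^*(\theta^mv_i)/(h^*\theta)^m$, a meromorphic section of $m(L_f-L_h)$. It
is holomorphic over $Z^0$, by \ref{dict}(2) and because $h^*\theta$ generates
$L_h$ there. Put
$$s=(h^*\theta)^m\sum_I (a_I\circ h)\;w_{i_1}\cdots w_{i_k}.$$
This is a meromorphic section of $m(L_h+k(L_f-L_h))$, holomorphic over $Z^0$. It
is not zero, since it equals $(h^*\theta)^mw_1^k$ on $X_z$. So Proposition
\ref{key} follows from the next lemma.

\begin{lemma}\label{diag}
For every component $E$ of $h^{-1}(B)$,
$$\ord_E s\ \geq\ -m-m(q+1)\ord_E h^*H\ \geq\ -m\ord_Eh^*A .$$
\end{lemma}

\subsection{\bf Poles Along the Diagonal}\label{poles}

\begin{example}
Let $h(t,x)=t^e$ describe a multiple fibre over a curve. The $k$-th fibre power
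of $h$ is given by $t_1^e=\dots=t_k^e$. It has $e^{k-1}$ branches, so its
singularities worsen as $k$ grows. But the diagonal lies in the smooth branch
$t_1=\dots=t_k$, and on this branch the fibre over $0$ is supported on a single
smooth divisor. We shall use this branch alone. The natural generator there is
$dt$, which generates $L_h$, rather than $d(t^e)$.
\end{example}

\begin{proof}[Proof of Lemma \ref{diag}]
{\it Coordinates.} The saturation of $h^*\Omega^1_Z$ in $\Omega^1_X$ is
integrable, and is a subbundle outside codimension two. By Frobenius' theorem, a
generic point of $E$ has a neighbourhood $T\times P$, a product of polydiscs
with coordinates $t=(t_1,\dots,t_q)$ and $x$, on which $h$ depends only on $t$.
There $dt=dt_1\wedge\dots\wedge dt_q$ generates $L_h$. Near this point
$h^{-1}(B)$ is the smooth divisor $E$, and it is a union of slices
$\{t\}\times P$. So we may assume that it is $\{t_1=0\}$. Off this divisor, $h$
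induces an \'etale map from $T$ to $Z^0$.

We may also assume that, on $T\times P$, the map $f$ is holomorphic, $L_f$ is
generated by a nowhere vanishing form $\omega$, and $h$ takes values in an open
set where $H$ has an equation $\lambda$. As $h$ factors through $f$, we have
$dt_i\wedge\omega=0$ for all $i$. Hence $\omega=dt\wedge\alpha(t,x)$, where
$\alpha$ is a nowhere vanishing holomorphic $r$-form in the $dx$'s. Write
$$h^*\theta=j(t)\,dt,\qquad w_i=b_i(t,x)\,(\omega/dt)^m .$$
For $t_1\neq0$, the relative form $v_i$ thus pulls back to $b_i\,\alpha^m$ on
$\{t\}\times P$. Consider on $T\times P^k$ the function
$$F(t,x^1,\dots,x^k)=j(t)^m\sum_I a_I(h(t))\;b_{i_1}(t,x^1)\cdots
b_{i_k}(t,x^k).$$
It is meromorphic, and holomorphic off $\{t_1=0\}$. By the definition of $s$,
\begin{equation}\label{sF}
s=F(t,x,\dots,x)\;dt^m\,(\omega/dt)^{km}.
\end{equation}

{\it The map to $Y_k$.} The holomorphic map $T\times P^k\to Y^k$ with components
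$f(t,x^l)$ sends $\{t_1\neq0\}$ into $Y_k^0$. It therefore lifts to a
meromorphic map $\phi:T\times P^k\mero Y_k$. This map is generically submersive,
since $f$ is. Pulling back $S$ term by term, we find
\begin{equation}\label{SF}
\phi^*S=F\cdot\bigl(dt\wedge\alpha(t,x^1)\wedge\dots\wedge
\alpha(t,x^k)\bigr)^{\otimes m}.
\end{equation}
The form in brackets vanishes nowhere, because its factors involve disjoint sets
of differentials.

{\it The pole.} Take a point of $\{t_1=0\}$ at which $\phi$ is holomorphic.
Since $\Delta_k$ is a boundary, there are coordinates $y_i$ near its image in
which $g_k^*\lambda^{m(q+1)}S$ is a holomorphic multiple of
$(\bigwedge_i dy_i/y_i)^{\otimes m}$. No $\phi^*y_i$ vanishes identically. After
moving the point slightly along $\{t_1=0\}$, each $\phi^*y_i$ is a unit times a
power of $t_1$. Then $\phi^*(dy_i/y_i)$ is an integer multiple of $dt_1/t_1$
plus a holomorphic form. As $dt_1\wedge dt_1=0$, the wedge product of all these
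forms has at most a {\bf simple} pole, whatever their number.

By (\ref{SF}), the function $t_1^m(\lambda\circ h)^{m(q+1)}F$ therefore has no
pole along the irreducible divisor $\{t_1=0\}$. So it is holomorphic on all of
$T\times P^k$. Restrict it to $x^1=\dots=x^k$ and use (\ref{sF}). This gives the
first inequality. The second holds because $\ord_Eh^*B\geq1$.
\end{proof}

\subsection{\bf Proof of the Extension Lemma}\label{extproof}

We use the notation of Lemma \ref{ext}, and the descending induction of [Vi83]
and [PS14]. Call an integer $\ell$ {\it good} if $g_*\cO(G)\otimes\cO(\ell H)$
is generically generated by global sections. By generic base change, this means
that, for generic $z$, the sections of $G|_{Y_z}$ extend to $G+\ell g^*H$. All
large $\ell$ are good. It suffices to show that if $\ell>m(q+1)$ is good, so is
$\ell-1$.

Let $\mu:Y'\to Y$ be a log resolution of $\Delta$ and of $|G+\ell g^*H|$. Put
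$H'=\mu^*g^*H$, and write
$$\mu^*|G+\ell g^*H|=|M|+\Phi,\qquad K_{Y'}+\Delta'=\mu^*(K_Y+\Delta),$$
with $|M|$ free and $\Phi$ the fixed part. The supports of $\Phi$ and $\Delta'$
together form an snc divisor. The coefficients of $\Delta'$ are less than $1$,
since $\Delta$ is a boundary, and the negative ones are $\mu$-exceptional. Set
$$\Gamma=\Delta'+\tfrac{m-1}{m}\Phi,\qquad
G'=\mu^*G+(\ell-1)H'-\lfloor\Gamma\rfloor .$$
Then $\lfloor\Gamma\rfloor\leq\Phi$, the negative part of $\lfloor\Gamma\rfloor$
is $\mu$-exceptional, and
$$G'-jH'\ \sim_\Q\ K_{Y'}+(\Gamma-\lfloor\Gamma\rfloor)+\tfrac{m-1}{m}M
+\bigl(\tfrac{\ell}{m}-1-j\bigr)H'.$$
For $j\leq q$ the last coefficient is positive. Since $\ell$ is good, the free
systems $|M|$ and $|H'|$ together define a generically finite morphism. So the
sum of the last two terms is nef and big. Kawamata--Viehweg vanishing gives
$H^j(Y',G'-jH')=0$ for $1\leq j\leq q$.

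The pull-backs of $q$ generic members of $|H|$ cut out a disjoint union of
generic fibres $Y'_z$. By their Koszul complex and the above vanishing,
$H^0(Y',G')\to H^0(Y'_z,G')$ is onto for each of these fibres.

Let $\tau$ be a section of $G|_{Y_z}$. Since $\ell$ is good, $\mu^*\tau$
vanishes along $\Phi|_{Y'_z}$. As $\lfloor\Gamma\rfloor\leq\Phi$, it is a
section of $G'|_{Y'_z}$, and so it extends to a section of $G'$. This extension
is a meromorphic section of $\mu^*(G+(\ell-1)g^*H)$ whose poles are
$\mu$-exceptional. It thus comes from a holomorphic section on $Y$, and $\ell-1$
is good. This proves Lemma \ref{ext}, and completes the proof of Theorem
\ref{add}. \qed

\section{\bf The Core}

\subsection{\bf Families of Non-special Manifolds}

\begin{proposition}\label{rel}
Let $h:X\to Z$ be a holomorphic fibration between manifolds, with $Z$
projective. If $h$ is not special, there is a meromorphic map $v$ from $X$ to a
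projective variety whose restriction to the generic fibre of $h$ is big and
nonconstant.
\end{proposition}

\begin{proof}
For $r,m>0$, the sheaf $h_*\bigl((\Omega^r_{X/Z})^{\otimes m}\bigr)$ is
coherent, hence algebraic. Over a dense Zariski open set $Z_{r,m}$, the map $h$
is smooth, and this sheaf has an algebraic basis $e_1,\dots,e_n$ which induces a
basis of $H^0(X_z,(\Omega^r_{X_z})^{\otimes m})$ for every $z$. The $e_j$ are
meromorphic relative tensors on $X$.

The points with non-special fibre lie in no countable union of proper
subvarieties of $Z$. So, for some $(r,m)$, the points $z\in Z_{r,m}$ for which
$X_z$ has a Bogomolov system of type $(r,m)$ are Zariski dense. In the basis
$(e_j)$, these systems form a subset $\Sigma$ of
$Z_{r,m}\times(\mathbb C^n)^{r+1}$. Let $R$ be an irreducible component of the
algebraic Zariski closure of $\Sigma$ which dominates $Z$. Then $\Sigma\cap R$
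is Zariski dense in $R$.

We claim that $\Sigma$ contains a dense Zariski open subset of $R$. Let
$\overline R\to Z$ be a projective compactification, and $X_R$ the main
component of $X\times_Z\overline R$. The tautological tuple $(s_0,\dots,s_r)$
consists of meromorphic relative tensors on $X_R$. Read the conditions of
\ref{system} in order, with $d$ the differential along the fibres. Each says
that a certain meromorphic relative tensor on $X_R$ does, or does not, vanish on
a given fibre (proportionality is the vanishing of $2\times2$ minors). Now a
nonzero such tensor is defined and nonzero on the generic fibre, and by Chow's
theorem the exceptions lie over a proper algebraic subset of $\overline R$.
Since $\Sigma\cap R$ is Zariski dense, the equations hold identically on $X_R$,
and the inequations hold on the generic fibre. This proves the claim.

Cut this open set by generic hyperplanes to get an irreducible $Z'\subset\Sigma$
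which is generically finite over $Z$, of degree $d\geq1$. The ratios $s_i/s_0$
give a meromorphic map to $\mathbb P^r$ on the part of $X_R$ over $Z'$. On a
generic fibre $X_z$, its $d$ determinations $u^{(1)},\dots,u^{(d)}$ are big and
nonconstant. Define
$$v:X\mero\mathrm{Sym}^d\,\mathbb P^r,\qquad
v(x)=u^{(1)}(x)+\dots+u^{(d)}(x).$$
This map is meromorphic, because its coordinates are symmetric functions of the
values of meromorphic functions on a compact generically finite cover of $X$. On
$X_z$ it is the map $(u^{(1)},\dots,u^{(d)})$ followed by a finite map. So it is
nonconstant there, and it is big by Corollary \ref{join}.
\end{proof}

\subsection{\bf Proof of the Decomposition Theorem}

Assertions (1) and (2) are bimeromorphically invariant, so we may assume that
$X$ is smooth. The constant map is big. Let $c_X:X\mero C(X)$ be a big fibration
of largest rank, with $C(X)$ a projective manifold. Resolve it to a holomorphic
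map $h:X'\to C(X)$, without changing the open set where it is holomorphic.

(1) Being big, $c_X$ is constant or of general type. If $h$ were not special,
Proposition \ref{rel} would give a map $v$, and $(h,v)$ would be big by Theorem
\ref{add}. Its Stein factorisation would be a big fibration of larger rank than
$c_X$, which is impossible.

(2) The fibration $c_X$ is both special and big. Apply Corollary \ref{domin} in
both directions.

(3) This is Proposition \ref{almost}.

(4) Let $N\subset C(X)$ be given by Proposition \ref{general} for $h$. Let $F$
be a fibre of $c_X$ which avoids the indeterminacy locus and lies over a point
outside $N$. By (3), the general fibre is of this kind. If $\nu(V)$ meets $F$,
then $\nu$ lifts to $X'$, and $c_X\nu(V)\not\subset N$. So $c_X\nu$ is big, and
by Corollary \ref{domin} it factors through the special fibration $c_V$. If $V$
is a resolution of a special subvariety meeting $F$, then $c_X\nu$ is constant,
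and this subvariety lies in $F$. \qed

\end{document}
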